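# A short proof of the Liouville theorem for the CR Yamabe equation on the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that every positive entire solution of the CR Yamabe equation on $\mathbb H^n$, $n\ge1$, is a Jerison–Lee bubble. No integrability, decay, boundedness or symmetry is assumed. We test the Jerison–Lee identity against a cutoff function which, where the solution varies quickly, is evaluated at the centre of the osculating bubble. This gives a universal local bound for the Jerison–Lee tensors, and the theorem follows by letting the radius tend to infinity.

## 1. Introduction

The Heisenberg group is $\mathbb H^n=\mathbb C^n\times\mathbb R$, with
$$(z,t)(z',t')=\big(z+z',\,t+t'+2\operatorname{Im}(z\cdot\overline{z'})\big),\qquad z\cdot z'=\sum_\alpha z_\alpha z'_\alpha .$$
Consider the left-invariant vector fields and the sub-Laplacian
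$$Z_\alpha=\partial_{z_\alpha}+i\bar z_\alpha\partial_t,\qquad Z_{\bar\alpha}=\overline{Z_\alpha},\qquad \Delta_b=-\operatorname{Re}\sum_\alpha Z_{\bar\alpha}Z_\alpha .$$
The CR Yamabe equation is
$$4\Delta_bu=n^2u^{1+2/n},\qquad u>0. \tag{1}$$
The Jerison–Lee bubble with centre $a\in\mathbb H^n$ and scale $\lambda>0$ is
$$U_{a,\lambda}(\xi)=(2\lambda)^n\,\big|\lambda^2+|z'|^2-it'\big|^{-n},\qquad (z',t')=a^{-1}\xi .$$

**Theorem 1.** *Let $n\ge1$ and let $u\in C^2(\mathbb H^n)$ solve (1). Then $u=U_{a,\lambda}$ for some $a\in\mathbb H^n$ and $\lambda>0$.*

### Previous results

Theorem 1 is the CR analogue of the theorem of Caffarelli, Gidas and Spruck [1]. Jerison and Lee [6] proved it for $u\in L^{2+2/n}$ by means of a divergence identity. Catino, Li, Monticelli and Roncoroni [2] proved it for $n=1$, and for $n\ge2$ under a decay assumption. Flynn and Vétois [4] treated $n\ge2$ under weaker pointwise or integral assumptions.

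The unconditional theorem for $n\geq 2$ is due to J. Li [7] and, independently, to J.-H. Li, Y.-L. Liu and X.-N. Ma [8].

- The proof in [7] combines the Jerison–Lee identity with a Green representation, a Morrey bound and an isolation theorem for bubbles on the CR sphere. It continues with a quantization of the Jerison–Lee defect by compactness, a packing argument, an iteration of growth exponents and a final blow-up argument.
- As described in [7], the proof in [8] rests on an interaction exclusion and a decomposition of the solution into packets at their natural scales.
- In an earlier preprint, C. Liu [9] proposed a proof by moving spheres. It uses generalized Kelvin transforms, a Terracini-type inequality and two calculus lemmas proved with fixed-point theorems. See [7, §1.1] for the difficulties this method meets on $\mathbb H^n$.

### What is new

The contributions of this paper are the proof of Theorem 1 and the local estimate on which it rests.

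Let $\rho(z,t)=(|z|^4+t^2)^{1/4}$, let $B_r(a)=\{\xi:\rho(a^{-1}\xi)<r\}$, and write $B_r=B_r(0)$. Put $w=(2^{-n}u)^{2-2/n}$, and let $\tau$ be the norm of the Jerison–Lee tensors of $u$, defined in (4) below.

**Theorem 2.** *Let $n\ge1$. There is a constant $C(n)$ such that every $C^2$ solution of (1) in $B_{3R}$ satisfies*
$$\int_{B_R}w\,\tau^2\le C(n)\,R^{-2}.$$

For an entire solution this gives $\tau\equiv0$, and the formula for $u$ follows in a few lines.

The proof of Theorem 2 consists of three integrations by parts and an absorption, and it is the same for every $n\ge1$. It uses no Green function, Harnack or Sobolev inequality, maximum principle, Kelvin or Cayley transform, or blow-up argument. Nor does it use the finite-energy classification or the characterization of CR-pluriharmonic functions.

We quote only two standard facts.

- Positive $C^2$ solutions of (1) are smooth, by the interior estimates of Folland and Stein [5] and the usual bootstrap.
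- The gauge satisfies $\rho(\xi\xi')\le\rho(\xi)+\rho(\xi')$ [3].

The Jerison–Lee identity is proved in the appendix.

### The idea

The Jerison–Lee identity bounds $w\tau^2$ by a divergence. Testing it against a fixed cutoff $\eta$ leaves an error containing the energy density $u^{2+2/n}$, on which we have no a priori control.

For each point $\xi$, let $c(\xi)$ be the centre of the bubble that agrees with $u$ to first order at $\xi$. If $u$ is a bubble, then $c$ is constant. In general, the horizontal derivatives of $c$ are linear in the Jerison–Lee tensors. Moreover, $c(\xi)$ is close to $\xi$ wherever $u$ or the horizontal gradient of $\log u$ is large. In that region we replace $\eta(\xi)$ by $\eta(c(\xi))$. The error there becomes a small multiple of $w\tau^2$ and can be absorbed. In the remaining region only $\partial_t\log u$ has to be estimated, and this is done by integrating by parts.

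The map $c$ is analogous to the osculating Möbius transformation, whose derivative is the Schwarzian [12]. To our knowledge, its use inside the cutoff is new.

## 2. Notation and the Jerison–Lee identity

Throughout, $u$ is a smooth solution of (1) on an open set, and $C$ denotes constants depending only on $n$. Integrals are taken with respect to Lebesgue measure, for which $Z_\alpha$ and $Z_{\bar\alpha}$ are divergence free. Repeated indices are summed.

For a function $h$ we write $h_\alpha=Z_\alpha h$, $h_{\alpha\bar\beta}=Z_{\bar\beta}Z_\alpha h$, $h_0=\partial_th$, and so on, and $\partial h=(h_1,\dots,h_n)$. For $P,P'\in\mathbb C^n$ let $\langle P,P'\rangle=P_\alpha\overline{P'_\alpha}$. The field $\partial_t$ commutes with $Z_\alpha$ and $Z_{\bar\alpha}$, and
$$h_{\alpha\beta}=h_{\beta\alpha},\qquad h_{\alpha\bar\beta}-h_{\bar\beta\alpha}=2i\delta_{\alpha\beta}h_0 . \tag{2}$$
In particular, $\operatorname{Im}h_{\alpha\bar\alpha}=nh_0$ for real $h$.

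Write $u=2^ne^{nf}$, so that $w=e^{2(n-1)f}$, and set
$$s=|\partial f|^2+e^{2f},\qquad g=s-if_0 .$$
Equation (1) says that $\operatorname{Re}f_{\alpha\bar\alpha}=-ns$, or equivalently
$$f_{\alpha\bar\alpha}=-ng. \tag{3}$$

The tensors of Jerison and Lee are
$$D_{\alpha\beta}=f_{\alpha\beta}-2f_\alpha f_\beta,\qquad E_{\alpha\bar\beta}=f_{\alpha\bar\beta}+g\delta_{\alpha\beta},\qquad G_\alpha=if_{0\alpha}+gf_\alpha .$$
By (2) and (3), the matrix $\mathbf D=(D_{\alpha\beta})$ is symmetric, and $\mathbf E=(E_{\alpha\bar\beta})$ is Hermitian and trace free. Using Hilbert–Schmidt norms, define $\tau\ge0$ by
$$\tau^2=s\big(|\mathbf D|^2+|\mathbf E|^2\big)+|G|^2. \tag{4}$$
We also use the vectors $D,E,H,K$ given by
$$D_\alpha=D_{\alpha\beta}f_{\bar\beta},\qquad E_\alpha=E_{\alpha\bar\beta}f_\beta,\qquad H=D+E+G,\qquad K=D+E-G .$$
The following immediate bounds are used throughout:
$$|\partial f|^2<s\le|g|,\qquad w\le s^{n-1},\qquad |\mathbf D|,|\mathbf E|\le\frac{\tau}{\sqrt s},\qquad |D|,|E|,|G|\le\tau . \tag{5}$$

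We have $s_\alpha=f_{\beta\alpha}f_{\bar\beta}+f_\beta f_{\bar\beta\alpha}+2e^{2f}f_\alpha$, and (2) gives $f_{\bar\beta\alpha}=E_{\alpha\bar\beta}-\bar g\delta_{\alpha\beta}$. Together with the definition of $G$, this yields
$$\partial s=D+E+g\,\partial f,\qquad i\,\partial f_0=G-g\,\partial f . \tag{6}$$
Adding and subtracting these formulas, we get
$$\partial\bar g=H,\qquad \partial g=K+2g\,\partial f . \tag{7}$$

**Lemma 3** (Jerison–Lee [6, formula (4.2)]). *Let $V=\bar gD+(s+5if_0)E-3if_0H$. Then*
$$w^{-1}\operatorname{Re}Z_{\bar\alpha}(wV_\alpha)=s\big(|\mathbf D|^2+|\mathbf E|^2\big)+|D+E|^2+2\operatorname{Re}\langle D-E,G\rangle+3|G|^2 .$$

The proof is in the appendix. The mixed term is controlled by
$$2|D-E||G|\le\tfrac25|D-E|^2+\tfrac52|G|^2\le\tfrac45\,s\big(|\mathbf D|^2+|\mathbf E|^2\big)+\tfrac52|G|^2 .$$
Hence
$$\operatorname{Re}Z_{\bar\alpha}(wV_\alpha)\ge\tfrac15\,w\tau^2,\qquad |V|\le C|g|\tau . \tag{8}$$
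These are the only properties of $V$ that we use.

## 3. The centre of the osculating bubble

Since $g$ never vanishes, we can define smooth functions of $\xi=(z,t)$ by
$$A_\alpha=\bar z_\alpha+\frac{f_\alpha}{g},\qquad b=\frac1g-\big(|z|^2-it\big)+2A\cdot z,\qquad c=(\bar A,\operatorname{Im}b)\in\mathbb H^n . \tag{9}$$
We use only these formulas, and not the geometric description of $c$ given in the introduction.

By (7),
$$Z_\beta\frac1g=-\frac{K_\beta}{g^2}-\frac{2f_\beta}{g},\qquad Z_{\bar\beta}\frac1g=-\frac{\overline{H_\beta}}{g^2}.$$
Also $Z_\beta(|z|^2-it)=2\bar z_\beta$ and $Z_{\bar\beta}(|z|^2-it)=0$. Differentiating (9) therefore gives
$$\begin{aligned}
Z_\beta A_\alpha&=\frac{D_{\alpha\beta}}{g}-\frac{f_\alpha K_\beta}{g^2},&\qquad Z_\beta b&=-\frac{K_\beta}{g^2}+2z\cdot Z_\beta A,\\
Z_{\bar\beta}A_\alpha&=\frac{E_{\alpha\bar\beta}}{g}-\frac{f_\alpha\overline{H_\beta}}{g^2},&\qquad Z_{\bar\beta}b&=-\frac{\overline{H_\beta}}{g^2}+2z\cdot Z_{\bar\beta}A .
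\end{aligned} \tag{10}$$
Every term on the right contains a Jerison–Lee tensor. The first consequence is rigidity.

**Lemma 4.** *If $u$ solves (1) on $\mathbb H^n$ and $\tau\equiv0$, then $u$ is a bubble.*

*Proof.* By (10), $A$ and $b$ are annihilated by every $Z_\beta$ and $Z_{\bar\beta}$. By (2) they are also annihilated by $\partial_t$, so they are constant. Let $a=(\bar A,\operatorname{Im}b)$, $\kappa=\operatorname{Re}b-|A|^2$, and
$$(z',t')=a^{-1}(z,t)=\big(z-\bar A,\ t-\operatorname{Im}b+2\operatorname{Im}(A\cdot z)\big).$$
Then (9) gives $1/g=\kappa+|z'|^2-it'$ and $|\partial f|=|g||z'|$. Therefore
$$e^{2f}=\operatorname{Re}g-|\partial f|^2=|g|^2\Big(\operatorname{Re}\frac1g-|z'|^2\Big)=\kappa|g|^2 .$$
Thus $\kappa=\lambda^2$ for some $\lambda>0$, and $u=(2\lambda|g|)^n=U_{a,\lambda}$. ∎

The second consequence is the key step of the proof.

**Lemma 5** (the cutoff). *There is $k_0=k_0(n)\ge1$ with the following property. If $u$ solves (1) in $B_2$ and $k\ge k_0$, then there is a function $\phi\in C_c^\infty(B_2)$ with $\phi\ge0$, $\phi=1$ on $B_1$, and*
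$$|\partial\phi|\le\frac{C\tau}{k|g|}+C\,\mathbf 1_{\{s\le2k^2\}} .$$

*Proof.* Regard $\xi$ and $c(\xi)$ as points of $\mathbb R^{2n+1}$ with the Euclidean norm. By (9),
$$c(\xi)-\xi=\Big(\overline{\partial f/g},\ \operatorname{Im}\frac{1+2z\cdot\partial f}{g}\Big).$$
From this, (10) and (5) we obtain
$$|c(\xi)-\xi|\le\frac{C\sqrt s}{|g|}\le\frac C{\sqrt s},\qquad |\partial c|\le\frac{C\tau}{\sqrt s\,|g|}\qquad\text{on }B_2\cap\{s\ge1\}. \tag{11}$$
Here $\partial c$ denotes the $Z_\beta$-derivatives of the real coordinates of $c$.

Fix $\eta\in C_c^\infty(\mathbb H^n)$ supported in $B_2$, with $0\le\eta\le1$ and $\eta=1$ on a neighbourhood of $\overline{B_1}$. Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. On $B_2$ define
$$\phi=\big(1-\chi(s/k^2)\big)\,\eta+\chi(s/k^2)\,\eta\circ c .$$
This function is smooth and nonnegative. Wherever $\chi(s/k^2)\ne0$ we have $s\ge k^2$, and so $|c(\xi)-\xi|\le C/k$ by (11). Hence, for $k\ge k_0(n)$, we have $\phi=1$ on $B_1$, and $\phi$ has compact support in $B_2$.

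With $\chi$ and $\chi'$ evaluated at $s/k^2$,
$$\partial\phi=(1-\chi)\,\partial\eta+\chi\,\partial(\eta\circ c)+k^{-2}\chi'\,(\eta\circ c-\eta)\,\partial s .$$
The first term has norm at most $C\mathbf 1_{\{s\le2k^2\}}$. The second has norm at most $C\tau/(k|g|)$, by (11). The third vanishes unless $k^2\le s\le2k^2$. On that set, by (11) and (6), its norm is at most
$$\frac{C}{k^2}\cdot\frac{k}{|g|}\cdot\big(\tau+k|g|\big)=\frac{C\tau}{k|g|}+C .$$
This proves the lemma. ∎

## 4. The region where $s$ is bounded

On $\{s\le2k^2\}$ the only uncontrolled part of $g$ is $f_0$. Estimating $f_0$ through the divergence of $f_0\,\partial f$ is a standard device; see [7, Appendix C] and compare [4, 10]. We insert the weight $(k^2+s)^{-n}$, which suppresses the region where $s$ is large.

**Lemma 6.** *If $u$ solves (1) in $B_3$ and $k\ge1$, then*
$$\int_{B_2\cap\{s\le2k^2\}}w|g|^2\le\frac C{k^2}\int_{B_3}w\tau^2+Ck^{2n+2}.$$

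*Proof.* Fix $\zeta\in C_c^\infty(B_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_2$. Testing the real part of (3) against $\zeta^2$ gives
$$n\int s\zeta^2=2\operatorname{Re}\int\zeta\,\langle\partial f,\partial\zeta\rangle\le\frac12\int s\zeta^2+2\int|\partial\zeta|^2 .$$
Hence
$$\int s\zeta^2\le C. \tag{12}$$

Put
$$\sigma=k^2+s,\qquad W=w\sigma^{-n},\qquad y=\frac{k|f_0|}{\sqrt\sigma}.$$
By (6),
$$\begin{aligned}
\operatorname{Im}\langle\partial f,\partial f_0\rangle&=\operatorname{Re}\langle\partial f,G\rangle-s|\partial f|^2,\\
\operatorname{Im}\langle\partial f,\partial s\rangle&=\operatorname{Im}\langle\partial f,D+E\rangle+f_0|\partial f|^2 .
\end{aligned}$$
Moreover, $\langle\partial f,\partial w\rangle$ is real and $\operatorname{Im}f_{\alpha\bar\alpha}=nf_0$. Therefore
$$\begin{aligned}
\operatorname{Im}Z_{\bar\alpha}(Wf_0f_\alpha)
&=W\Big[n\Big(1-\frac{|\partial f|^2}{\sigma}\Big)f_0^2-s|\partial f|^2+\operatorname{Re}\langle\partial f,G\rangle-\frac{nf_0}{\sigma}\operatorname{Im}\langle\partial f,D+E\rangle\Big]\\
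&\ge W\Big[y^2-s^2-\sqrt s\,\tau-\frac{2n}{k}\,y\tau\Big].
\end{aligned}$$
The inequality uses (5) and $\sigma-|\partial f|^2\ge k^2$.

Multiply by $\zeta^4$ and integrate by parts. Since $|f_0||\partial f|\le y\sqrt{\sigma s}$, we get
$$\int Wy^2\zeta^4\le\int W\Big(s^2+\sqrt s\,\tau+\frac{2n}{k}\,y\tau\Big)\zeta^4+C\int Wy\sqrt{\sigma s}\,\zeta^3 .$$
We have $s^2+\sqrt s\,\tau\le s^2+k^2s+k^{-2}\tau^2=\sigma s+k^{-2}\tau^2$. Applying Young's inequality to the two terms linear in $y$ and absorbing, we obtain
$$\int Wy^2\zeta^4\le C\int W\big(k^{-2}\tau^2+\sigma s\big)\zeta^2\le Ck^{-2n-2}\int_{B_3}w\tau^2+C .$$
The last step uses $W\le k^{-2n}w$, the bound $W\sigma\le1$ from (5), and (12).

On $\{s\le2k^2\}$ we have $\sigma\le3k^2$, and so
$$w|g|^2=wf_0^2+ws^2\le3^{n+1}k^{2n}\,Wy^2+(2k^2)^{n+1}.$$
Integrating this over $B_2\cap\{s\le2k^2\}$ proves the lemma. ∎

## 5. Proof of the theorems

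*Proof of Theorem 2.* **Step 1: unit scale.** Let $u$ solve (1) in $B_3$, let $k\ge k_0$, and take $\phi$ from Lemma 5. By (8) and an integration by parts,
$$\int_{B_1}w\tau^2\le5\int w|V||\partial\phi|\le\frac Ck\int_{B_2}w\tau^2+C\int_{B_2\cap\{s\le2k^2\}}w|g|\tau .$$
Using $|g|\tau\le k^{-1}\tau^2+k|g|^2$ and Lemma 6, we conclude that
$$\int_{B_1}w\tau^2\le\frac Ck\int_{B_3}w\tau^2+Ck^{2n+3}. \tag{13}$$

**Step 2: scaling.** Write $\mu(S)=\int_Sw\tau^2$ and $\delta_r(z,t)=(rz,r^2t)$. If $u$ solves (1) in $B_{3r}(a)$, then $r^nu(a\,\delta_r\xi)$ solves (1) in $B_3$. This substitution multiplies $s,g,\mathbf D,\mathbf E$ by $r^2$, multiplies $G,\tau$ by $r^3$, and multiplies $w$ by $r^{2n-2}$. The map $\xi\mapsto a\,\delta_r\xi$ has Jacobian $r^{2n+2}$.

Taking $k$ large in (13), we find for each $\varepsilon>0$ a constant $C_\varepsilon=C(n,\varepsilon)$ such that
$$\mu(B_r(a))\le\varepsilon\,\mu(B_{3r}(a))+C_\varepsilon r^{-2} \tag{14}$$
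whenever $u$ solves (1) in $B_{3r}(a)$.

**Step 3: absorption.** We use a standard argument, as in Simon [11]. Let $u$ solve (1) in $B_{3R}$. Call a pair $(a,r)$ *admissible* if $r>0$ and $\rho(a)+2r\le2R$, and put
$$M=\sup\big\{r^2\mu(B_r(a)):\ (a,r)\text{ admissible}\big\}.$$
Since $u$ is smooth and positive on the compact set $\overline{B_{2R}}$, we have $M\le R^2\mu(B_{2R})<\infty$.

By translation and dilation, there is $N=N(n)$ such that every ball $B_r(a)$ is covered by $N$ balls $B_{r/6}(a_j)$ with $a_j\in B_r(a)$. If $(a,r)$ is admissible, then so is each $(a_j,r/2)$, by the triangle inequality. Hence (14) gives
$$r^2\mu(B_r(a))\le\sum_{j=1}^N\Big(\varepsilon r^2\mu(B_{r/2}(a_j))+36C_\varepsilon\Big)\le4N\varepsilon M+36NC_\varepsilon .$$
Choose $\varepsilon=1/(8N)$ and take the supremum. This gives $M\le72NC_\varepsilon$. The pair $(0,R)$ is admissible, so the theorem follows. ∎

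*Proof of Theorem 1.* Letting $R\to\infty$ in Theorem 2 gives $\tau\equiv0$. By Lemma 4, $u$ is a bubble. ∎

## Appendix. Proof of the Jerison–Lee identity

Lemma 3 is due to Jerison and Lee [6], and another verification appears in [10]. We include a proof for completeness.

For a $\mathbb C^n$-valued function $P$ put
$$\operatorname{div}_wP=w^{-1}Z_{\bar\alpha}(wP_\alpha)=Z_{\bar\alpha}P_\alpha+2(n-1)\langle P,\partial f\rangle .$$
For a scalar function $h$ we have the product rule $\operatorname{div}_w(hP)=h\operatorname{div}_wP+\langle P,\partial\bar h\rangle$.

From (2), (3) and (7),
$$\begin{aligned}
Z_{\bar\alpha}D_{\alpha\beta}&=(-ng_\beta+2if_{0\beta})+2ngf_\beta-2(E_\beta-gf_\beta)=-nK_\beta+2G_\beta-2E_\beta,\\
Z_{\bar\alpha}E_{\alpha\bar\beta}&=(1-n)g_{\bar\beta}=(1-n)\overline{H_\beta},\\
\operatorname{Im}Z_{\bar\alpha}H_\alpha&=\operatorname{Im}s_{\alpha\bar\alpha}+\operatorname{Re}f_{0\alpha\bar\alpha}=ns_0-ns_0=0 .
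\end{aligned}$$
Since $\mathbf D$ is symmetric and $\mathbf E$ is Hermitian and trace free,
$$D_{\alpha\beta}f_{\bar\beta\bar\alpha}=|\mathbf D|^2+2\langle D,\partial f\rangle,\qquad E_{\alpha\bar\beta}f_{\beta\bar\alpha}=|\mathbf E|^2,\qquad \langle E,\partial f\rangle\in\mathbb R .$$
Set $m=\langle D-E+G,\partial f\rangle=\langle H-2E,\partial f\rangle$. The formulas above give
$$\begin{aligned}
\operatorname{div}_wD&=|\mathbf D|^2+(n+2)m-2\langle D,\partial f\rangle,\\
\operatorname{div}_wE&=|\mathbf E|^2-(n-1)\bar m,\\
\operatorname{Im}\operatorname{div}_wH&=2(n-1)\operatorname{Im}m .
\end{aligned}$$
Now apply the product rule, using (6), (7) and $s+5if_0=3\bar g-2g$:
$$\begin{aligned}
\operatorname{div}_w(\bar gD)&=\bar g|\mathbf D|^2+(n+2)\bar gm+\langle D,K\rangle,\\
\operatorname{div}_w\big((s+5if_0)E\big)&=(s+5if_0)\big(|\mathbf E|^2-(n-1)\bar m\big)+\langle E,3K-2H\rangle+6\bar g\langle E,\partial f\rangle,\\
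\operatorname{div}_w(-3if_0H)&=-3if_0\operatorname{div}_wH+3\langle H,G\rangle-3\bar g\langle H,\partial f\rangle .
\end{aligned}$$
Add these three lines and take real parts. The last terms of the second and third lines sum to $-3\bar gm$. So the terms involving $m$ contribute
$$(n-1)\Big[\operatorname{Re}\big((s+if_0)m\big)-\operatorname{Re}\big((s+5if_0)\bar m\big)+6f_0\operatorname{Im}m\Big]=0 .$$
What remains is $s(|\mathbf D|^2+|\mathbf E|^2)$ plus
$$\begin{aligned}
&\operatorname{Re}\big[\langle D,D+E-G\rangle+\langle E,D+E-5G\rangle+3\langle D+E+G,G\rangle\big]\\
&\qquad=|D+E|^2+2\operatorname{Re}\langle D-E,G\rangle+3|G|^2 .
\end{aligned}$$
This proves Lemma 3. ∎

## References

1. L. Caffarelli, B. Gidas and J. Spruck, *Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth*, Comm. Pure Appl. Math. 42 (1989), 271–297.
2. G. Catino, Y. Y. Li, D. D. Monticelli and A. Roncoroni, *A Liouville theorem in the Heisenberg group*, J. Eur. Math. Soc. (2025), DOI 10.4171/JEMS/1705.
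3. J. Cygan, *Subadditivity of homogeneous norms on certain nilpotent Lie groups*, Proc. Amer. Math. Soc. 83 (1981), 69–70.
4. J. Flynn and J. Vétois, *Liouville-type results for the CR Yamabe equation in the Heisenberg group*, arXiv:2310.14048.
5. G. B. Folland and E. M. Stein, *Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group*, Comm. Pure Appl. Math. 27 (1974), 429–522.
6. D. Jerison and J. M. Lee, *Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem*, J. Amer. Math. Soc. 1 (1988), 1–13.
7. J. Li, *Classification of positive entire solutions of the CR Yamabe equation on the Heisenberg group*, arXiv:2608.10642.
8. J.-H. Li, Y.-L. Liu and X.-N. Ma, *Classification of positive entire solutions of the critical CR Yamabe equation on the Heisenberg group*, preprint, 2026.
9. C. Liu, *CR Yamabe equation on the Heisenberg group via the method of moving spheres*, arXiv:2512.22458.
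10. X.-N. Ma and Q. Ou, *A Liouville theorem for a class semilinear elliptic equations on the Heisenberg group*, Adv. Math. 413 (2023), 108851.
11. L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997), 391–407.
12. W. P. Thurston, *Zippers and univalent functions*, in: The Bieberbach Conjecture, Math. Surveys Monogr. 21, Amer. Math. Soc., 1986, 185–197.
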